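\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{The finite-distance gravitational deflection of massive particles in Kerr spacetime to all orders: radius of convergence and error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the deflection of massive and massless particles by a Kerr black hole, for a source and a receiver at finite distance, to all orders in the black hole mass $M$. The series is exact in the spin and holds for any inclination of the orbit. We determine its radius of convergence exactly, show that it does not depend on the positions of the source and receiver, and bound the truncation error explicitly. For light, the series converges for every ray that escapes capture. For massive particles it is also limited by two singularities at imaginary $M$. On the equatorial plane it converges all the way to the capture threshold if and only if $(bv-a)/(b-av)\ge\frac12\sqrt{3\sqrt3-5}$, where $b$ is the impact parameter, $v$ the asymptotic velocity and $a$ the spin parameter. This corrects an earlier statement that the finite-distance series always converges down to the critical impact parameter. Finally, we rearrange the same coefficients into a series that converges, again with an explicit error bound, for every scattering orbit of every Kerr black hole.
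\end{abstract}

\maketitle

\section{Introduction}

The bending of light has served as a test of general relativity since the eclipse of 1919~\cite{DED}, and the deflection angle is still the basic input of gravitational lensing. Gibbons and Werner~\cite{GW} expressed it through the Gauss-Bonnet (GB) theorem. Their method was later adapted to rotating lenses~\cite{Werner}, to massive particles~\cite{CG}, and to a source and a receiver at finite distance~\cite{ISOKA,OIA}. Li and Jia~\cite{LJ} combined these three features with the help of the Jacobi-Maupertuis Randers-Finsler (JMRF) metric~\cite{Chanda}. For the Kerr black hole (BH), they found the equatorial deflection angle to second order in the mass $M$ and the spin parameter $a$.

This result has since been extended in several directions. Huang, Cao and Lu~\cite{HCL} reduced the GB formula to a single integral. Huang and Jia~\cite{HJ} used the apparent angle as the integration variable, and obtained an order-by-order procedure on the equatorial plane which they carried to ninth order for the Kerr-Newman BH. Jiang, Xu and Jia~\cite{JXJ} gave a perturbative treatment of inclined Kerr orbits at finite distance. At infinite distance, Damgaard \textit{et al}~\cite{DHLV} gave a general formula for the equatorial coefficients, exact in the spin, and Gonzo and Shi~\cite{GS} expanded the scattering angles of inclined orbits. Hypergeometric resummations of the radial action can be found in Refs.~\cite{BDG,BD}. The orbits themselves are known in terms of elliptic functions~\cite{GL,CHM}.

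Much less is known about when these series converge and how large the neglected terms are. For light in Schwarzschild spacetime with both ends at infinity, all coefficients are known~\cite{SS,PO1}, and Pantig and \"Ovg\"un~\cite{PO1} related the convergence to the critical photon orbit. For the same case they recently constructed a different series with a uniform truncation bound~\cite{PO2}. For equatorial light rays in Kerr spacetime there are approximants whose accuracy was examined numerically~\cite{BWF}. For general velocity and finite distance, Ref.~\cite{HJ} states, without proof, that its series converges for all impact parameters above the critical one. We know of no determination of the radius of convergence, and of no proved error bound, for massive particles in Kerr spacetime at finite distance.

This paper provides both, for any spin $|a|\le M$, velocity $0<v\le1$ and inclination. The deflection depends on $M$ only through two radial integrals. We find all their Taylor coefficients in $M$, Eq.~\eqref{coef}, as well as an elementary all-order form for the weak field, Eq.~\eqref{weak}. We prove that the radius of convergence is the algebraic quantity~\eqref{radius} and that the truncation error obeys Eq.~\eqref{err1}. It follows that the statement of Ref.~\cite{HJ} fails for slow particles, already in Schwarzschild spacetime. We then construct the series~\eqref{resum}, which converges for every scattering orbit. The use of an apparent angle as the integration variable is taken from Ref.~\cite{HJ}. The new step is to adapt this angle to the Carter constant. The integrands then become derivatives of univalent functions of $M$, to which de Branges' theorem~\cite{dB} applies.

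In Section~\ref{sec:motion} we recall the equations of motion and the JMRF deflection angle. Section~\ref{sec:all} derives the series, and Section~\ref{sec:conv} its convergence and error bounds. In Section~\ref{sec:eq} we specialize to the equatorial plane and compare with earlier results. Section~\ref{sec:end} concludes. We set $G=c=1$ and use the signature $(+,-,-,-)$.

\section{Particle motion and the finite-distance deflection}\label{sec:motion}

\subsection{Motion of massive particle in Kerr spacetime}

In Boyer-Lindquist coordinates the Kerr metric is
\begin{equation}
ds^2=\frac{\Delta}{\Sigma}\left(dt-a\sin^2\theta\,d\varphi\right)^2-\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\varphi-a\,dt\right]^2-\frac{\Sigma}{\Delta}dr^2-\Sigma\,d\theta^2,
\end{equation}
with $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2$. We assume $M>0$ and $|a|\le M$, so that the outer horizon satisfies $r_+\ge M\ge|a|$. The particle has mass $m\ge0$, energy $E>m$, axial angular momentum $J$ and Carter constant $\K$. We define
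\begin{equation}
p=\sqrt{E^2-m^2}=Ev,\qquad Q=\K-(J-aE)^2,\qquad \lambda=a(aE-J),\qquad P=Er^2+\lambda .
\end{equation}
With a dot denoting the derivative with respect to the Mino time $\tau$, the equations of motion are~\cite{Carter,Mino}
\begin{align}
\dot r^2&=\R\equiv P^2-\Delta(m^2r^2+\K)=p^2r^4+(a^2p^2-J^2-Q)r^2-a^2Q+2Mr(m^2r^2+\K),\label{eqr}\\
\dot\theta^2&=\K-a^2m^2\cos^2\theta-\left(\frac{J}{\sin\theta}-aE\sin\theta\right)^2=Q+\cos^2\theta\left(a^2p^2-\frac{J^2}{\sin^2\theta}\right),\label{eqth}\\
\dot\varphi&=\frac{aP}{\Delta}+\frac{J}{\sin^2\theta}-aE.\label{eqph}
\end{align}
By a \emph{scattering orbit} we mean a geodesic for which the largest real zero $r_0$ of $\R$ is simple and lies outside the horizon. We consider only such orbits, and we do not assume that the deflection is small.

Eq.~\eqref{eqth} gives $\K\ge0$. If $Q<0$, it also gives $a^2p^2\ge J^2$, so that all coefficients in Eq.~\eqref{eqr} are nonnegative and there is no turning point. Hence $Q\ge0$. If $\K=0$, this forces $J=aE$, and $\R=r^2(E^2r^2-m^2\Delta)$ is positive outside the horizon. Every scattering orbit therefore satisfies
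\begin{equation}\label{ineq}
Q\ge0,\qquad \K>0,\qquad |\lambda|\le|a|\sqrt{\K}.
\end{equation}

\subsection{Angular position of the receiver}

Let the source $S$ lie on the incoming branch of the orbit and the receiver $R$ on the outgoing branch, at radii $r_0\le r_i\le\infty$ $(i=S,R)$. For each branch we define
\begin{equation}\label{TF}
\T=\sqrt{\K}\int_{r_0}^{r_i}\frac{dr}{\sqrt{\R}},\qquad
\F=a\int_{r_0}^{r_i}\frac{P\,dr}{\Delta\sqrt{\R}},
\end{equation}
and we denote the sums over the two branches by $\T_{RS}$ and $\F_{RS}$.

Drop the term $aP/\Delta$ from Eq.~\eqref{eqph}. Together with Eq.~\eqref{eqth} and the initial data at $S$, the remaining equation defines a curve $\bm n(\sqrt{\K}\,\tau)$ on the unit sphere. This curve does not depend on $M$, and we keep it exact. The angular position of the particle at $r=r_R$ is then
\begin{equation}\label{nR}
\bm n_R=\mathsf{Rot}(\F_{RS})\,\bm n(\T_{RS}),
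\end{equation}
where $\mathsf{Rot}$ is the rotation about the spin axis. By Eq.~\eqref{eqth} the curve has speed $(1-a^2m^2\cos^2\theta/\K)^{1/2}\le1$. Thus errors $\delta\T_{RS}$ and $\delta\F_{RS}$ displace $\bm n_R$ by an angle of at most $|\delta\T_{RS}|+|\delta\F_{RS}|$.

\subsection{JMRF metric and the equatorial deflection angle}

On the equatorial plane $Q=0$. We take $J=pb>0$, so that $a>0$ for prograde and $a<0$ for retrograde motion. If $J\le|a|E$, Eq.~\eqref{eqr} gives $\R\ge p^2r^4+m^2r^2(2Mr-a^2)>0$ outside the horizon. A scattering orbit therefore has $bv>|a|$. Consequently $\sqrt{\K}=J-aE$, and the change of azimuth is $\varphi_{RS}=\T_{RS}+\F_{RS}$.

The finite-distance deflection angle is defined by $\hat\alpha=\Psi_R-\Psi_S+\varphi_{RS}$~\cite{OIA,LJ}. Here $\Psi$ is the angle between the orbit and the outward radial direction, measured with the Riemannian part of the JMRF metric $\sqrt{\alpha_{ij}dx^idx^j}+\beta_idx^i$. For $r>2M$ one has~\cite{Chanda,LJ}
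\begin{equation}
\alpha_{\varphi\varphi}=\frac{(E^2-m^2g_{tt})\Delta}{g_{tt}^2},\qquad \beta_\varphi=-\frac{2EMa}{r\,g_{tt}},\qquad g_{tt}=1-\frac{2M}{r}.
\end{equation}
The conservation law $J=\sqrt{\alpha_{\varphi\varphi}}\sin\Psi+\beta_\varphi$ gives $\Psi_R=\psi_R$ and $\Psi_S=\pi-\psi_S$, where
\begin{equation}\label{psi}
\psi_i=\arcsin\frac{bv(r-2M)+2Ma}{\sqrt{r\Delta\,[v^2r+2M(1-v^2)]}}\Bigg|_{r=r_i}.
\end{equation}
The angle that is computed in Ref.~\cite{LJ} with the GB theorem is therefore exactly
\begin{equation}\label{alpha}
\hat\alpha=\psi_S+\psi_R-\pi+\T_{RS}+\F_{RS}.
\end{equation}
Since the $\psi_i$ are elementary, only the integrals~\eqref{TF} remain to be found, on or off the equatorial plane.

\section{Kerr BH deflection to all orders}\label{sec:all}

\subsection{Critical points of the radial potential}

We keep $a,E,J,m$ fixed. In $\R$ we replace $\K$ by a real variable $\kappa\ge\K$ and $M$ by a complex variable $\mu$, while the symbols $M$, $r_+$ and $r_0$ keep their physical values. This gives
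\begin{equation}\label{Rext}
\R(r;\kappa,\mu)=P^2-(r^2-2\mu r+a^2)W=2rW\,[\mu-f(r;\kappa)],
\end{equation}
where
\begin{equation}\label{f}
W=m^2r^2+\kappa,\qquad f=\frac{1}{2r}\left(r^2+a^2-\frac{P^2}{W}\right),\qquad \frac{\partial f}{\partial\kappa}=\frac{P^2}{2rW^2}.
\end{equation}
A turning point solves $f(r;\kappa)=\mu$. Its singularities in $\mu$ come from the critical points of the odd rational function $f$, and we now locate all of them. A prime on $f$ or $\R$ denotes $\partial/\partial r$.

Consider first real $r$. Since $r_+^2+a^2=2Mr_+$, we have $f(r_+;\kappa)\le M$. Since $r_0$ is simple and is the largest zero, $f(r;\K)>M$ just below $r_0$, and by Eq.~\eqref{f} this remains true for $\kappa>\K$. Also $f\to-\infty$ as $r\to\infty$. Hence
\begin{equation}\label{Mc}
M_c(\kappa)\equiv\max_{r\ge r_+}f(r;\kappa)>M
\end{equation}
is attained at a critical point $r_c>r_+$, and it is nondecreasing in $\kappa$.

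The polynomial $\R(r;\kappa,0)$ is quadratic in $r^2$. Its constant term is $-a^2(Q+\kappa-\K)\le0$, and it is negative at $r_c$. We can therefore define $\rho(\kappa)>r_c$ and $\sigma(\kappa)\ge0$ by
\begin{equation}\label{factor}
\R(r;\kappa,0)=p^2(r^2-\rho^2)(r^2+\sigma^2),\qquad\text{so that}\qquad f=\frac{p^2(\rho^2-r^2)(r^2+\sigma^2)}{2rW}.
\end{equation}
If $\sigma>0$, then $f\to+\infty$ as $r\to0^+$. In that case $f$ also has a local minimum $r_m\in(0,r_c)$, with $f(r_m)>0$.

Next let $m>0$, put $k=\sqrt\kappa/m$, and consider imaginary $r$. Because $W(ik)=0$, Eqs.~\eqref{Rext} and~\eqref{factor} give $P(ik)^2=p^2(k^2+\rho^2)(k^2-\sigma^2)$, so that $k\ge\sigma$. Equality would give $f=p^2(\rho^2-r^2)/(2m^2r)$, which has no real critical point. Hence $k>\sigma$, and $P(ik)=\lambda-E\kappa/m^2$ does not vanish for any $\kappa\ge\K$. It is negative for large $\kappa$, and we conclude that
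\begin{equation}\label{pos}
E\kappa>m^2\lambda\qquad(\kappa\ge\K).
\end{equation}
This holds trivially for $m=0$ as well. On the imaginary axis,
\begin{equation}\label{g}
f(-iy)=ig(y),\qquad g(y)=\frac{p^2(y^2+\rho^2)(y^2-\sigma^2)}{2m^2y\,(y^2-k^2)}.
\end{equation}
On $(k,\infty)$ the function $g$ is positive and tends to $+\infty$ at both ends. Thus
\begin{equation}\label{Mx}
M_\times(\kappa)\equiv\min_{y>k}g(y)>0
\end{equation}
is attained at a critical point $y_\times$. It is nondecreasing in $\kappa$, because $\partial_\kappa g=P^2/(2yW^2)\ge0$ and the interval $(k,\infty)$ shrinks as $\kappa$ grows. For $m=0$ we set $M_\times=\infty$.

A rational function of degree $d$ has $2d-2$ critical points on the Riemann sphere, counted with multiplicity. Here $d=4$ if $\sigma>0$ and $d=3$ if $\sigma=0$. We have found the pair $\pm r_c$ in all cases, the pair $\pm r_m$ if $\sigma>0$, and the pair $\pm iy_\times$ if $m>0$. If $m=0$, the triple pole at infinity counts twice. The list is therefore complete, and all finite critical points are simple. In particular, every finite critical value is real or purely imaginary, and $f'<0$ on $(r_c,\infty)$. Moreover,
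\begin{equation}\label{Ppos}
P>0\qquad\text{for } r\ge r_c ,
\end{equation}
since at a zero of $P$ in this range Eq.~\eqref{f} would give $f'=(1-a^2/r^2)/2>0$.

From now on $M_c$ and $M_\times$ without an argument refer to $\kappa=\K$. They are algebraic functions of $a,E,J,m,\K$. Indeed, with $Z=r^2$ and $\Gamma=J^2+Q-a^2p^2$, the critical points satisfy
\begin{equation}\label{cubic}
m^2p^2Z^3+(3p^2\K+m^2\Gamma)Z^2+(3m^2a^2Q-\K\Gamma)Z+a^2Q\K=0,
\end{equation}
and $M_c$ and $M_\times$ are the values of $|f|$ at the largest root and at the negative root, respectively. The mass $M_c$ is the capture threshold, at which the turning point becomes a double zero of $\R$.

\subsection{The turning point for complex mass}

Let $\Omega(\kappa)$ be the complex plane with three radial cuts,
\begin{equation}\label{Omega}
\Omega(\kappa)=\mathbb C\setminus\Big([M_c(\kappa),\infty)\ \cup\ \{it:\ t\in\mathbb R,\ |t|\ge M_\times(\kappa)\}\Big).
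\end{equation}
It is star-shaped about the origin. By the monotonicity of $M_c$ and $M_\times$, it contains $\Omega\equiv\Omega(\K)$. Denote by $\varrho(\kappa,\mu)$ the solution of $f(\varrho;\kappa)=\mu$ with $\varrho(\kappa,0)=\rho$, and continue it along the rays from the origin. It stays finite because $f(\infty)=\infty$. There are three kinds of rays.

(i) A ray off the two axes contains no critical value, so the continuation is regular. The point $\varrho$ cannot reach the imaginary axis, on which $f$ is imaginary.

(ii) For real $\mu<M_c(\kappa)$, $\varrho$ is the inverse of the decreasing function $f$ on $(r_c,\infty)$.

(iii) The segment $\mu=it$, $|t|<M_\times(\kappa)$, contains no critical value. Near a regular point of $f$ on the imaginary axis, the only points with imaginary $f$ are those of the axis itself. So $\varrho$, which starts off this axis, cannot reach it.

Hence $\varrho(\kappa,\cdot)$ is holomorphic in $\Omega(\kappa)$, with $\mathrm{Re}\,\varrho>0$ and $f'(\varrho)\ne0$. It is also univalent (one-to-one), because $f(\varrho)=\mu$. For $\mathrm{Re}\,r>0$ the function $W$ avoids $(-\infty,0]$, and $\sqrt W$ will denote the principal branch.

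\subsection{Series exact in the spin}

At the physical mass, $\varrho(\K,M)=r_0$ and $\partial\varrho/\partial\kappa=\Delta/\R'>0$. The inverse function is $\kappa(r)=P^2/\Delta-m^2r^2$, which is finite for finite $r\ge r_0$. Thus $\kappa$ increases from $\K$ to $\infty$ as $r$ increases from $r_0$ to $\infty$. We label the source and the receiver by the angles $\chi_i\in[0,\pi/2]$ defined by
\begin{equation}\label{chi}
\sin^2\chi_i=\frac{\K}{\kappa(r_i)}=\frac{\K\Delta}{P^2-m^2r^2\Delta}\bigg|_{r=r_i}.
\end{equation}
Infinity corresponds to $\chi=0$ and the turning point to $\chi=\pi/2$. In Carter's orthonormal frame, the squared radial and transverse momenta are $\R/(\Delta\Sigma)$ and $(\K-a^2m^2\cos^2\theta)/\Sigma$. So for light, and for equatorial orbits, $\chi$ is the apparent angle in that frame. For $a=0$ it equals $\psi$.

We now substitute $r=\varrho(\kappa,M)$ in Eq.~\eqref{TF}. Along the orbit the radial potential equals $\Delta(\kappa-\K)$, and $\sqrt\Delta=P/\sqrt W$ by Eq.~\eqref{Ppos}. Writing $\kappa=\K/\sin^2\xi$, we obtain
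\begin{equation}\label{I}
\T=I[\sqrt{\K}P],\quad \F=I[aW],\qquad
I[F]=\int_{\K}^{\K/\sin^2\chi}\frac{F}{\sqrt W\,\R'}\frac{d\kappa}{\sqrt{\kappa-\K}}
=\frac{2}{\sqrt{\K}}\int_\chi^{\pi/2}\frac{\kappa F}{\sqrt W\,\R'}\,d\xi ,
\end{equation}
where the integrand is evaluated at $r=\varrho$. The pole at $\Delta=0$ has disappeared, and at fixed $\chi$ the limits do not depend on the mass. With $r=\varrho(\kappa,\mu)$, Eq.~\eqref{I} defines $\T$ and $\F$ as functions of $\mu$, whose values at $\mu=M$ are the physical ones.

Since $\R$ is linear in $\mu$, the expansion of the integrand is a geometric series. For a small circle around $\rho$ and small $|\mu|$,
\begin{equation}
\frac{F}{\sqrt W\,\R'}\bigg|_{r=\varrho}=\frac{1}{2\pi i}\oint\frac{F\,W^{-1/2}\,dr}{\R(r;\kappa,0)+2\mu rW}
=\sum_{n=0}^\infty(-2\mu)^n\operatorname*{Res}_{r=\rho}\frac{F\,r^nW^{n-1/2}}{\R(r;\kappa,0)^{n+1}} .
\end{equation}
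We evaluate the residue in the variable $Z=r^2$, using Eq.~\eqref{factor}. Termwise integration, which is justified in Section~\ref{sec:bound}, gives
\begin{equation}\label{series}
\T=\sum_{n=0}^\infty\T_n(\chi)\,\mu^n,\qquad \F=\sum_{n=0}^\infty\F_n(\chi)\,\mu^n,
\end{equation}
with $\T_n=I_n[\sqrt{\K}(EZ+\lambda)]$, $\F_n=I_n[a(m^2Z+\kappa)]$ and
\begin{equation}\label{coef}
I_n[F]=\frac{(-2)^n}{n!\,p^{2n+2}\sqrt{\K}}\int_\chi^{\pi/2}\kappa\,
\frac{\partial^n}{\partial Z^n}\left[\frac{F\,Z^{(n-1)/2}\,(m^2Z+\kappa)^{n-1/2}}{(Z+\sigma^2)^{n+1}}\right]_{Z=\rho^2}d\xi .
\end{equation}
Each coefficient is a single nonsingular integral of an explicit algebraic function of $\sin\xi$. No expansion has been made in the spin, the inclination, the velocity or the distances.

\subsection{Elementary form in the weak field}

If the spin is expanded too, all the integrals become elementary. Define $u=1/r$, $\bar b=\sqrt{\K}/p$, $\hat\lambda=\lambda/E$ and
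\begin{equation}
D(u)=1-2Mu+a^2u^2,\qquad \Lambda(u)=1+\frac{1}{v^2}\left[\frac{(1+\hat\lambda u^2)^2}{D}-1\right].
\end{equation}
Then $\kappa(r)=p^2\Lambda/u^2$, which means $u=s\sqrt{\Lambda(u)}$ with $s=\sin\xi/\bar b$. Since $\R=\K\Delta\cot^2\xi$ and $ds/s=\cot\xi\,d\xi$, Eq.~\eqref{TF} becomes
\begin{equation}\label{TFu}
\T=\int_\chi^{\pi/2}\frac{s}{u}\frac{du}{ds}\,N_0\,d\xi,\qquad
\F=\frac{a}{v\bar b}\int_\chi^{\pi/2}\frac{s}{u}\frac{du}{ds}\,N_1\,d\xi,\qquad
N_e=\frac{(1+\hat\lambda u^2)^e}{D^{e+1/2}} .
\end{equation}
As in the Lagrange inversion formula, the coefficient of $s^n$ in the integrand is the residue of $N_e\,du/(us^n)$ at $u=0$. This is the coefficient $Y_n^{(e)}$ of $u^n$ in $N_e\Lambda^{n/2}$. We use the binomial series and $D^{-\nu}=\sum_j (au)^jC_j^{(\nu)}(M/a)$, where $C_j^{(\nu)}$ are the Gegenbauer polynomials, and find
\begin{align}
\T&=\sum_{n=0}^\infty\frac{Y_n^{(0)}}{\bar b^{\,n}}\,l_n(\chi),\qquad
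\F=\frac{a}{v\bar b}\sum_{n=0}^\infty\frac{Y_n^{(1)}}{\bar b^{\,n}}\,l_n(\chi),\label{weak}\\
Y_n^{(e)}&=\sum_{j=0}^{n}\sum_{l=0}^{j}\sum_{h=0}^{\lfloor n/2\rfloor}\frac{(-1)^{j-l}}{v^{2j}}\binom{n/2}{j}\binom{j}{l}\binom{2l+e}{h}\hat\lambda^h\,a^{n-2h}\,C_{n-2h}^{(l+e+1/2)}\!\left(\frac Ma\right).\label{Y}
\end{align}
The $Y_n^{(e)}$ are polynomials in $M$, $a^2$ and $\hat\lambda$. The moments $l_n=\int_\chi^{\pi/2}\sin^n\xi\,d\xi$ are those of Ref.~\cite{HJ}. They satisfy $l_0=\pi/2-\chi$, $l_1=\cos\chi$ and $nl_n=(n-1)l_{n-2}+\sin^{n-1}\!\chi\cos\chi$. The first coefficients are $Y_0^{(0)}=Y_0^{(1)}=1$ and
\begin{align}
Y_1^{(0)}&=M\left(1+\frac1{v^2}\right),\qquad Y_1^{(1)}=M\left(3+\frac1{v^2}\right),\qquad
Y_2^{(0)}=\frac{3M^2}{2}\left(1+\frac4{v^2}\right)-\frac{a^2}{2}\left(1+\frac2{v^2}\right)+\frac{2\hat\lambda}{v^2},\nn\\
Y_3^{(0)}&=\frac{M^3}{2}\left(5+\frac{45}{v^2}+\frac{15}{v^4}-\frac1{v^6}\right)-\frac{3Ma^2}{2}\left(1+\frac6{v^2}+\frac1{v^4}\right)+\frac{3M\hat\lambda}{v^2}\left(3+\frac1{v^2}\right).\label{Ylow}
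\end{align}
By Eq.~\eqref{ineq}, $|\hat\lambda|\le|a|v\bar b$. The terms with $n\le2N$ therefore contain everything up to order $N$ in $M/\bar b$ and $a/\bar b$.

A sufficient condition for Eq.~\eqref{weak} to hold is $\varepsilon\equiv M/\bar b\le v^2/20$. To see this, note that on the disk $|u|\le2/\bar b$ we then have $|D-1|\le4\varepsilon+4\varepsilon^2\le0.21$ and $|(1+\hat\lambda u^2)^2-D|\le12\varepsilon+20\varepsilon^2\le13\varepsilon$, so that $|\Lambda-1|<1$. By Rouch\'e's theorem, $u=s\sqrt\Lambda$ has exactly one solution in this disk for $|s|<\sqrt2/\bar b$. It is holomorphic in $s$, and by continuity from $s=0$ it is the physical solution. The Taylor series of the integrands in Eq.~\eqref{TFu} thus converge uniformly for $0\le s\le1/\bar b$.

\section{Convergence and error bounds}\label{sec:conv}

\subsection{Bound on the coefficients}\label{sec:bound}

We return to the spin-exact form~\eqref{I}. The identity $P=(\lambda/\kappa)W+(E-m^2\lambda/\kappa)r^2$ gives
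\begin{equation}\label{split}
\T=\int_\chi^{\pi/2}\left[\frac{\lambda}{\kappa}G_1+\left(E-\frac{m^2\lambda}{\kappa}\right)G_2\right]d\xi,\qquad
\F=\frac{a}{\sqrt{\K}}\int_\chi^{\pi/2}G_1\,d\xi,
\end{equation}
where $G_1=2\kappa\sqrt W/\R'$ and $G_2=2\kappa r^2/(\sqrt W\R')$ are evaluated at $r=\varrho(\kappa,\mu)$. At $\mu=0$ both are positive and bounded, with limits $E$ and $1/E$ as $\kappa\to\infty$.

Differentiating $\R(\varrho;\kappa,\mu)=0$ gives $1/\R'=-\partial_\mu\varrho/(2\varrho W)$. Each $G_j$ is therefore a derivative with respect to the mass,
\begin{equation}\label{GH}
G_j=\frac{\partial}{\partial\mu}H_j\big(\varrho(\kappa,\mu)\big),\qquad
H_1(r)=\sqrt\kappa\,\operatorname{arsinh}\frac{k}{r},\qquad H_2(r)=\frac{\kappa}{m^2\sqrt W}.
\end{equation}
For $m=0$ these are replaced by $H_1=-\sqrt\kappa\,\ln r$ and $H_2=-r^2/(2\sqrt\kappa)$. In every case $H_j$ is holomorphic and one-to-one on $\mathrm{Re}\,r>0$, because its value determines $r^2$. Since $\varrho$ is univalent and takes values in this half-plane, $H_j\circ\varrho$ is univalent in $\Omega$ for every $\kappa\ge\K$.

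De Branges' theorem~\cite{dB} states that if $h(w)=\sum_n h_nw^n$ is univalent in $|w|<1$, then $|h_n|\le n|h_1|$ for all $n\ge1$. Let $U\subset\Omega$ be a domain containing the origin, and let $w(\mu)$ map $U$ conformally onto the unit disk, with $w(0)=0$. We apply the theorem to $H_j\circ\varrho$ as a function of $w$ and differentiate. The result is
\begin{equation}\label{Gbound}
G_j(\kappa,\mu)=\frac{w'(\mu)}{w'(0)}\sum_{n=0}^\infty G_{j,n}(\kappa)\,w^n,\qquad |G_{j,n}(\kappa)|\le(n+1)^2G_j(\kappa,0).
\end{equation}
By dominated convergence, this series may be integrated term by term in Eq.~\eqref{split}, including the case $\chi=0$. The factor multiplying $G_2$ is positive by Eq.~\eqref{pos}. The factor multiplying $G_1$ obeys $|\lambda|/\kappa\le\lambda/\kappa+2|a|/\sqrt{\K}$ by Eq.~\eqref{ineq}. So the $n$th coefficient of $\T$ is bounded by $(n+1)^2(\T_0+2|\F_0|)$, and that of $\F$ by $(n+1)^2|\F_0|$. For $X=\T,\F$ and all $\mu\in U$ we have thus proved
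\begin{equation}\label{master}
X(\mu)=\frac{w'(\mu)}{w'(0)}\sum_{n=0}^\infty X_n^w\,w(\mu)^n,\qquad
|\T_n^w|+|\F_n^w|\le(n+1)^2C(\chi),\qquad C\equiv\T_0+3|\F_0| .
\end{equation}
The constant $C$ involves only the flat-space values $\T_0$ and $\F_0$. Their integrands have a fixed sign, so $C(\chi)\le C(0)$ for all distances. For $a=0$ it is simply $\pi/2-\chi$. The choice $U=\Omega$ shows that $\T$ and $\F$ are holomorphic in $\Omega$.

\subsection{Radius of convergence}\label{sec:rad}

We now show that the tips of the cuts are true singularities whenever $\chi<\pi/2$. Let $(\mu_t,r_t)$ be either $(M_c,r_c)$ or, for $m>0$, $(iM_\times,-iy_\times)$, both taken at $\kappa=\K$. In each case $r_t\mu_t>0$, and $W(r_t)$ and $P(r_t)$ are real and nonzero. For $P$ this follows from Eq.~\eqref{Ppos} in the first case, and from Eq.~\eqref{pos} and $y_\times>k$ in the second. Put $\kappa=\K+\delta$ and $\mu=\mu_t(1-\epsilon)$, with small $\delta\ge0$ and $\epsilon>0$. The critical point is simple, so it moves smoothly with $\kappa$. By Eq.~\eqref{f} the critical value becomes
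\begin{equation}\label{shift}
\mu_t\left[1+\gamma\delta+\mathcal O(\delta^2)\right],\qquad \gamma=\frac{P(r_t)^2}{2r_t\mu_tW(r_t)^2}>0 .
\end{equation}

The equation $f=\mu$ has two solutions near $r_t$, and $\varrho$ is one of them. At the real tip this is clear from case (ii) above. At the imaginary tip, the two solutions lie off the imaginary axis, because $|\mu|$ is below the minimum~\eqref{Mx}. The other $d-2$ solutions lie on that axis: by Eq.~\eqref{g}, $g$ takes all real values on each of $(-k,0)$ and $(0,k)$ if $\sigma>0$, and on $(-k,k)$ if $\sigma=0$. Since $\mathrm{Re}\,\varrho>0$, it must be one of the first two.

Taylor expansion of $f$ about the critical point now gives
\begin{equation}
f'(\varrho)^2=-2\mu_tf''(r_t)\,(\epsilon+\gamma\delta)\,[1+o(1)]\qquad\text{as }(\epsilon,\delta)\to0 .
\end{equation}
Recall that $\R'=-2\varrho Wf'$ at $r=\varrho$. If $F(r_t)\ne0$, the part $0\le\delta\le\delta_0$ of the integral~\eqref{I} therefore equals
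\begin{equation}\label{log}
A_t\,F(r_t)\int_0^{\delta_0}\frac{1+o(1)}{\sqrt{\delta\,(\epsilon+\gamma\delta)}}\,d\delta ,
\end{equation}
with a constant $A_t\ne0$ that does not depend on $\chi$. Choose $\delta_0$ so that the $o(1)$ term has modulus below $1/2$ for small $\epsilon$. Then the real part of the integral grows at least like a multiple of $\ln(1/\epsilon)$. The part $\delta\ge\delta_0$ stays bounded. Indeed, by the argument of Section~\ref{sec:bound} it is holomorphic in $\Omega(\K+\delta_0)$, and this domain contains $\mu_t$ by Eq.~\eqref{shift}.

Hence $I[F]$ is unbounded at $\mu_t$. So is the sum over the two branches, since $A_t$ is the same for both. At $M_c$ this is the familiar strong-deflection divergence~\cite{Bozza}. The argument applies to $\T$, and to $\F$ if $a\ne0$. Together with holomorphy in $\Omega$, it shows that the radius of convergence of the series~\eqref{series} is exactly
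\begin{equation}\label{radius}
M_*=\min(M_c,M_\times),
\end{equation}
for every $0\le\chi<\pi/2$. The series converge to the exact values if $M<M_*$, and they diverge if $M>M_*$. Every scattering orbit has $M<M_c$ by Eq.~\eqref{Mc}. For light $M_\times=\infty$, so the series converge for every scattered ray, whatever the spin and inclination.

To bound the error, take $w=\mu/M_*$ in Eq.~\eqref{master}, which gives $|\T_n|+|\F_n|\le(n+1)^2CM_*^{-n}$. From $(N+2+j)^2\le(N+2)^2(j+1)^2$ we have, for $0\le x<1$,
\begin{equation}
\sum_{n>N}(n+1)^2x^n\le\mathcal E_N(x)\equiv(N+2)^2\,\frac{1+x}{(1-x)^3}\,x^{N+1}.
\end{equation}
If $M<M_*$ and the series are truncated after the term $M^N$, the errors therefore satisfy
\begin{equation}\label{err1}
|\delta\T_{RS}|+|\delta\F_{RS}|\le\left[C(\chi_S)+C(\chi_R)\right]\mathcal E_N(M/M_*).
\end{equation}
By Eqs.~\eqref{nR} and~\eqref{alpha}, this bounds the error in radians of both $\bm n_R$ and $\hat\alpha$. By Eq.~\eqref{radius}, the geometric rate $M/M_*$ cannot be improved.

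\subsection{A series convergent for every scattering orbit}

For $M_\times<M<M_c$ the particle escapes but the series diverges. The exact deflection can still be recovered from the coefficients by re-expanding in a conformal variable, a technique long used for scattering amplitudes~\cite{CF}. Define
\begin{equation}\label{z}
B=\frac1{M_\times},\qquad A=\sqrt{\frac1{M_c^2}+\frac1{M_\times^2}},\qquad
\eta=\frac{\mu}{\sqrt{1+B^2\mu^2}},\qquad
z(\mu)=\frac{\sqrt{1+B\eta}-\sqrt{1-A\eta}}{\sqrt{1+B\eta}+\sqrt{1-A\eta}} .
\end{equation}
For $B>0$, write $B\mu=\sinh\zeta$ with $|\mathrm{Im}\,\zeta|<\pi/2$, so that $B\eta=\tanh\zeta$. This shows that $\eta$ maps $\Omega$ conformally onto the plane cut along $(-\infty,-1/B]$ and $[1/A,\infty)$. For $B=0$ we have $\eta=\mu$, and only the second cut is present. The ratio $(1-A\eta)/(1+B\eta)$ maps this domain onto $\mathbb C\setminus(-\infty,0]$. Hence $z$ maps $\Omega$ conformally onto the unit disk, with $z(0)=0$ and $z'(0)=(A+B)/4$.

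We now take $w=z$ in Eq.~\eqref{master}. Since $0<M<M_c$, we have $0<z(M)<1$. For $X=\T,\F$ this gives
\begin{equation}\label{resum}
X=\frac{z'(M)}{z'(0)}\sum_{n=0}^\infty\widetilde X_n\,z(M)^n,\qquad
\widetilde X_n=z'(0)\sum_{j=0}^{n}X_j\operatorname*{Res}_{\mu=0}\frac{\mu^j}{z(\mu)^{n+1}},
\end{equation}
where the second relation is Cauchy's formula for the coefficients. The $n$th term needs only $X_0,\dots,X_n$ from Eq.~\eqref{coef}. Truncation after $n=N$ leaves the errors
\begin{equation}\label{err2}
|\delta\T_{RS}|+|\delta\F_{RS}|\le\left[C(\chi_S)+C(\chi_R)\right]\frac{z'(M)}{z'(0)}\,\mathcal E_N\big(z(M)\big).
\end{equation}
Eqs.~\eqref{resum} and~\eqref{err2} hold for every scattering orbit and all $r_S,r_R\ge r_0$. This includes extremal spin and orbits that wind many times around the BH.

\section{Deflection angle on the equatorial plane}\label{sec:eq}

\subsection{Deflection angle and threshold velocity}

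Combining Eqs.~\eqref{alpha} and~\eqref{series}, we obtain the all-order finite-distance deflection angle
\begin{equation}\label{alphaall}
\hat\alpha=\sum_{i=S,R}\left\{\psi_i-\frac\pi2+\sum_{n=0}^\infty\left[\T_n(\chi_i)+\F_n(\chi_i)\right]M^n\right\}.
\end{equation}
The singularities of $\T$ and $\F$ do not cancel in this sum. Indeed $\T+\F=I[F]$ with $F=\sqrt{\K}P+aW$, and at $\kappa=\K=(J-aE)^2$ this equals $Ep\,(b-av)r^2$, which does not vanish at $r_t$. By Eq.~\eqref{log}, the radius of convergence is again $M_*$.

Here $M_*$ has a simple closed form. At $\kappa=\K$ we have $\sigma=0$, $\rho^2=b^2-a^2$ and $\bar b=b-a/v$. With $r=\rho t$ and $x=\bar b^2\mu/\rho^3$, the equation $f=\mu$ reads
\begin{equation}\label{V}
t^3+2\nu xt^2-t+2x=0,\qquad \nu=\frac{m^2\rho^2}{\K}=\frac1{V^2}-1,\qquad V\equiv\frac{bv-a}{b-av}\in(0,1].
\end{equation}
This is the turning-point equation of Schwarzschild spacetime for a particle of velocity $V$, the relativistic difference of $v$ and $a/b$. Its discriminant is $4[1+(\nu^2-18\nu-27)x^2-16\nu^3x^4]$, which vanishes at
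\begin{equation}
\frac1{x^2}=\frac{8V^4+20V^2-1\pm(1+8V^2)^{3/2}}{2V^4}.
\end{equation}
The upper sign gives the real critical values and the lower sign the imaginary ones. Since $\bar b=V(b-av)/v$,
\begin{equation}\label{Meq}
M_{c,\times}^2=\frac{2v^4(b^2-a^2)^3}{(b-av)^4\left[(1+8V^2)^{3/2}\pm(8V^4+20V^2-1)\right]},
\end{equation}
with the upper sign for $M_c$. For $v=1$ this gives the known capture condition $27M_c^2(b-a)=(b+a)^3$. For $a=0$ and small $v$ it gives $M_\times\simeq bv^2$. The imaginary singularities thus continue those of the Newtonian angle $2\arctan[M/(bv^2)]$.

By Eq.~\eqref{Meq}, $M_\times\ge M_c$ is equivalent to $8V^4+20V^2\ge1$. The series~\eqref{alphaall} therefore converges for all $0<M<M_c$ if and only if
\begin{equation}\label{vstar}
\frac{bv-a}{b-av}\ \ge\ v_*\equiv\frac12\sqrt{3\sqrt3-5}\approx0.2214 .
\end{equation}
For $\chi_S=\chi_R=0$, Eq.~\eqref{alphaall} is the spin-exact series of Ref.~\cite{DHLV}, so these results also give the radius of convergence of that series.

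For $a=0$ we have $\chi_i=\psi_i$. Eq.~\eqref{alphaall} is then the expansion in $M/b$ at fixed apparent angles, which is the Schwarzschild series of Ref.~\cite{HJ}. The convergence down to the critical impact parameter asserted there is thus true for $v\ge v_*$ and false for $v<v_*$. For example, at $v=0.1$ Eq.~\eqref{Meq} shows that the particle escapes for $b>40.2M$, whereas the series diverges for $b<98.0M$. At $b=60M$ one has $M/M_*\approx1.63$, while the expansion parameter of Eq.~\eqref{resum} is $z\approx0.66$.

\subsection{Comparison with the second-order result}

As a check, we recover the Kerr result of Ref.~\cite{LJ} from Eq.~\eqref{weak}, with $\hat\lambda=-av\bar b$. Eqs.~\eqref{psi} and~\eqref{chi} give
\begin{equation}
\psi-\chi=\frac{a\sin\chi\cos\chi}{vb\,(1-2M/r)}+\mathcal O(a^2).
\end{equation}
The terms of $\hat\alpha$ without $M$ cancel, because the spacetime is flat for $M=0$. We express the other terms through $\psi$. Terms proportional to $aM/(vb^2)$ then arise from $\psi-\chi$, $Y_1^{(0)}$, $Y_1^{(1)}$ and $Y_3^{(0)}$. In this order, their coefficients add up to
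\begin{equation}
\cos\psi\left[2\sin^2\psi+\left(1+\frac1{v^2}\right)(1+\sin^2\psi)+\left(3+\frac1{v^2}\right)-\left(3+\frac1{v^2}\right)(2+\sin^2\psi)\right]=-2\cos\psi .
\end{equation}
Up to third-order terms we therefore have
\begin{equation}\label{second}
\hat\alpha\simeq\sum_{i=S,R}\left[\left(1+\frac1{v^2}\right)\frac Mb\cos\psi_i+\frac32\left(1+\frac4{v^2}\right)\frac{M^2}{b^2}\,l_2(\psi_i)-\frac{2aM}{vb^2}\cos\psi_i\right],
\end{equation}
as in Ref.~\cite{HJ}. Now put $s_i=b/r_i$ and $c_i=\sqrt{1-s_i^2}$, and insert $\sin\psi_i\simeq s_i[1-Ms_i/(bv^2)]$. This gives
\begin{equation}\label{LJres}
\hat\alpha\simeq\sum_{i=S,R}\left\{\frac{(1+v^2)c_iM}{bv^2}-\frac{2aMc_i}{b^2v}+\frac{M^2}{4b^2}\left[\frac{3(4+v^2)}{v^2}\arccos s_i+\frac{3v^2(4+v^2)s_i+(4-8v^2-3v^4)s_i^3}{v^4c_i}\right]\right\},
\end{equation}
which is the result of Ref.~\cite{LJ}.

Eq.~\eqref{LJres} diverges as $r_i\to b$, and Ref.~\cite{LJ} associated this with the horizon. Eq.~\eqref{second} is finite there, so the divergence comes only from re-expanding at fixed $r_i$. The cost of this re-expansion can be found exactly, for any inclination. At $\kappa=\K$ and fixed $r_i>\rho$,
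\begin{equation}
\T=\T\big|_{\chi=0}-\sqrt{\K}\int_{r_i}^\infty\frac{dr}{\sqrt{2rW(\mu-f)}} .
\end{equation}
The last integral is holomorphic off the cut $(-\infty,f(r_i)]$, where $f(r_i)<0$, and its derivative diverges at $\mu=f(r_i)$. The first term is regular at that point. At fixed $r_i$, the radius of convergence of $\T$ is thus $\min(M_*,|f(r_i)|)$, which tends to zero as $r_i\to\rho$. The use of $\chi_i$ removes this restriction.

\section{Conclusion and discussions}\label{sec:end}

We have extended the second-order equatorial Kerr result of Ref.~\cite{LJ} to all orders in the mass, exactly in the spin and for any inclination. The coefficients are given by Eq.~\eqref{coef}, and in the weak field by the finite sums~\eqref{Y}. The radius of convergence is $\min(M_c,M_\times)$ at all distances, and the truncation error obeys Eq.~\eqref{err1}. On the equatorial plane, the series reaches the capture threshold exactly when Eq.~\eqref{vstar} holds. The rearranged series~\eqref{resum} converges for every scattering orbit.

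Eqs.~\eqref{coef}, \eqref{radius}, \eqref{err1}, \eqref{resum} and~\eqref{err2} also hold for neutral particles around a Kerr-Newman BH of charge $q$, with $a^2+q^2\le M^2$ and $q$ held fixed. In Eq.~\eqref{eqr}, $2Mr$ becomes $2Mr-q^2$, which is still positive outside the horizon. In Eqs.~\eqref{Rext} and~\eqref{f} the explicit $a^2$ becomes $a^2+q^2\le r_+^2$, and the constant term of $\R(r;\kappa,0)$ remains nonpositive. The proofs are otherwise unchanged.

Some limitations should be kept in mind. For inclined orbits, our convergence statements concern $\T$ and $\F$, with the polar motion in Eq.~\eqref{nR} left unexpanded. For $a\ne0$ we have not found the exact radius of the expansion in $1/b$ at fixed $a/M$, and for Eq.~\eqref{weak} we gave only a sufficient condition. The polynomial factors in our error bounds are not claimed to be optimal. Unlike the Schwarzschild light bound of Ref.~\cite{PO2}, they deteriorate near the capture threshold, and subtracting the logarithm first might make them uniform. Finally, the proof relies on the radial potential being linear in the mass, so other lenses, such as the Teo wormhole of Ref.~\cite{LJ}, need a separate analysis.

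\end{document}
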